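\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\D}{\boldsymbol{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Beyond the linear programming bound\\ for regular graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cioab\u{a}, Koolen, Mimura, Nozaki and Okuda used linear programming to bound the order of a regular uniform hypergraph whose second eigenvalue is at most $\theta$. In this paper, we combine their method with a Krein-type inequality for the negative eigenvalues and obtain a new explicit bound. For fixed edge size, large valency $k$ and every value $d\geq3$ of the diameter parameter, the new bound is smaller by a factor of order $k^{1/4}$ on a range of $\theta$. On this range, no choice of polynomial improves the linear programming bound. As an application, we show that for $k^{1/30}\leq y=o(k^{1/4})$, the largest $k$-regular graphs with second eigenvalue at most $\sqrt{k}+y$, $\sqrt{2k}+y$ and $\sqrt{3k}+y$ have asymptotically $2k^2$, $2k^3$ and $2k^5$ vertices, respectively. Generalized hexagons show that the exponent $1/4$ is best possible in the first case. Moreover, for each fixed $k\geq3$, we improve the bound for $k$-regular graphs by a constant factor along sequences $\theta\to2\sqrt{k-1}$.
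\end{abstract}

\section{Introduction}

Let $H$ be a connected hypergraph on $n$ vertices that is {\it $r$-regular} (every vertex lies in $r$ edges) and {\it $u$-uniform} (every edge has $u$ vertices). Its {\it adjacency matrix} $\A$ has zero diagonal, and $\A_{xz}$ counts the edges through two distinct vertices $x$ and $z$. Throughout the paper, $r\geq u\geq2$, $r\geq3$, and
\[
s=u-1,\qquad a=u-2,\qquad k=rs,\qquad q=(r-1)s=k-s.
\]
The case $r<u$ reduces to $r>u$ by duality \cite[Lemma 7.1]{CKMNO}. Since $\A+r\I$ is a Gram matrix, the eigenvalues of $\A$ satisfy $k=\tau_1>\tau_2\geq\dots\geq\tau_n\geq-r$.

Let $h(r,u,\theta)$ be the largest order of such a hypergraph with $\tau_2\leq\theta$, and write $v(k,\theta)=h(k,2,\theta)$ for graphs. As in \cite{CKMNO}, two vertices are required to lie in at most one edge, although our upper bounds do not use this. By the Alon--Boppana theorem \cite{A86} and its extension by Feng and Li \cite{FL}, $h(r,u,\theta)$ is finite for $\theta<a+2\sqrt q$.

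The standard estimate for this function comes from the linear programming bound (LP bound), introduced for graphs by Nozaki \cite{N15}. Define
\[
F_0=1,\quad F_1=x,\quad F_2=x^2-ax-k,\quad F_{i+1}=(x-a)F_i-qF_{i-1}\quad(i\geq2).
\]
Let $G_i=F_0+\dots+F_i$, let $\lambda_i$ be the largest zero of $G_i$, and put
\[
c_d(x)=-\frac{F_d(x)}{G_{d-1}(x)},\qquad N(d)=1+\sum_{j=0}^{d-2}kq^j,\qquad M(d,c)=N(d)+\frac{kq^{d-1}}{c}.
\]
The intervals $(\lambda_{d-1},\lambda_d]$ with $d\geq2$ partition $(-1,a+2\sqrt q)$. On each of them, $c_d$ decreases from $\infty$ to $1$.

\begin{theorem}[Cioab\u{a}--Koolen--Mimura--Nozaki--Okuda {\cite[Theorem 6.3]{CKMNO}}]\label{thm:old}
If $\lambda_{d-1}<\theta\leq\lambda_d$ and $c=c_d(\theta)$, then $h(r,u,\theta)\leq M(d,c)$.
\end{theorem}

The case $u=2$ is due to Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV}. Using other polynomials in the LP bound, Lato \cite{L21} improved Theorem~\ref{thm:old} for some parameters, following the treatment of bipartite graphs in \cite{CKN}. Some small cases were settled in \cite{CGNX}.

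Much more is known for graphs in the interval $d=2$. Balla \cite{B21} proved that a $k$-regular graph with at least $(2+\delta)k$ vertices has $\tau_2=\Omega(k^{1/3})$; see also Ihringer \cite{I22}, R\"aty, Sudakov and Tomon \cite{RST}, and \cite{BRST}. For fixed $\theta$, Yang and Koolen \cite{YK} showed that $v(k,\theta)-2k$ is bounded. Gupta \cite{G26} recently determined its limit superior and derived an explicit bound for $k>\theta^3$. For $d\geq3$, the earlier general bounds known to us are all instances of the LP bound.

In the present paper, we go beyond the LP bound for every $d\geq3$. Put $\sigma=\max\{\sqrt{k\theta},\theta+2\}$ and $c_0=c_d(-\sigma)$, a number less than $\sigma+s$. Our main result (Theorem~\ref{thm:main}) states that if $c\geq c_0$, then
\begin{equation}\label{eq:intro}
h(r,u,\theta)\leq(1+\varepsilon)\,M(d,c^*),\qquad c^*=c+\frac{k-\theta}{\sigma+\theta}\,(c-c_0),
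\end{equation}
with an explicit $\varepsilon\leq1$. For example, fix $u$, let $k$ be large and let $c=3k^{3/4}$. For all $d\geq3$, the bound \eqref{eq:intro} is then at most $4N(d)$, while $M(d,c)\geq k^{1/4}N(d)/4$.

The gain is confined to the part of each interval where $c$ exceeds about $\sqrt{k\theta}$. For $d=3$ this restriction cannot be relaxed in general, because certain generalized hexagons attain Theorem~\ref{thm:old} with $c=(1+o(1))\sqrt{k\theta}$.

The rest of the paper is arranged as follows. Section~\ref{2} collects properties of the polynomials $F_i$ and $G_i$. In Section~\ref{3}, we bound the part of the spectrum below $-\sqrt{k\theta}$. In Section~\ref{4}, we prove \eqref{eq:intro}. In Section~\ref{5}, we show that for $1\leq c\leq r-1$ no polynomial in the LP bound gives less than $M(d,c)$. Section~\ref{6} treats large degrees. There we prove
\[
v\bigl(k,\,2\sqrt k\cos(\pi/d)+y\bigr)=(2+o(1))\,k^{d-1}\qquad\bigl(d\in\{3,4,6\},\ k^{1/30}\leq y=o(k^{1/4})\bigr),
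\]
where Theorem~\ref{thm:old} gives only $O(yk^{d-1})$, and a similar result for $3$-uniform hypergraphs. In Section~\ref{7}, we fix $r$ and $u$ with $r-1>(u-1)^3$, which covers all graphs of valency at least $3$, and gain a constant factor as $d\to\infty$.

\section{Polynomials associated with regular hypergraphs}\label{2}

We have $F_i(k)=kq^{i-1}$ for $i\geq1$, and hence $G_{d-1}(k)=N(d)$. We use the following two results of \cite{CKMNO}.
\begin{itemize}
\item The entries of $F_i(\A)$ count non-backtracking walks of length $i$, so they are non-negative integers \cite[Theorem 4.1]{CKMNO}.
\item The product $F_iF_j$ is a non-negative combination of $F_0,\dots,F_{i+j}$, in which $F_0$ has coefficient $F_i(k)\delta_{ij}$ \cite[Theorem 3.1]{CKMNO}.
\end{itemize}
We call a polynomial {\it positive} if it is a non-negative combination of the $F_i$.

\begin{lemma}\label{lem:trace}
Let $g=\sum g_iF_i$ and $p$ be positive polynomials, and suppose $g_i=\kappa$ for all $i\leq\deg p$. Then $\sum_{i=1}^ng(\tau_i)p(\tau_i)\geq n\kappa p(k)$.
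\end{lemma}
\begin{proof}
Write $p=\sum p_iF_i$. The product $gp$ is positive, and its coefficient of $F_0$ is $\sum g_ip_iF_i(k)=\kappa p(k)$. Take the trace of $(gp)(\A)$.
\end{proof}

Summing the recurrence of the $F_i$ gives
\begin{equation}\label{eq:rec}
G_0=1,\qquad G_1=x+1,\qquad G_{j+1}=(x-a)G_j-qG_{j-1}\quad(j\geq1).
\end{equation}
Thus the zeros of $G_j$ are real and simple, and those of $G_{j-1}$ interlace them. In particular, $x>\lambda_j$ if and only if $G_i(x)>0$ for all $i\leq j$. Likewise, $x$ is less than all zeros of $G_j$ if and only if $(-1)^iG_i(x)>0$ for all $i\leq j$. Induction on \eqref{eq:rec} yields $G_j(-r)=(1-r)^j$, the formula
\begin{equation}\label{eq:sin}
G_j(a+2\sqrt q\cos\phi)=q^{j/2}\,\frac{\sin(j+1)\phi+sq^{-1/2}\sin j\phi}{\sin\phi},
\end{equation}
and the Christoffel--Darboux identity
\begin{equation}\label{eq:CD}
\frac{G_j(x)G_{j-1}(t)-G_{j-1}(x)G_j(t)}{x-t}=\sum_{i=0}^{j-1}q^{j-1-i}G_i(t)G_i(x).
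\end{equation}
Since $s\leq\sqrt q$, equation \eqref{eq:sin} implies
\begin{equation}\label{eq:bulk}
|G_j(x)|\leq(2j+1)q^{j/2}\qquad\text{for }|x-a|\leq2\sqrt q.
\end{equation}
The ratios $\rho_j=G_j/G_{j-1}$ satisfy
\begin{equation}\label{eq:rho}
\rho_1=x+1,\qquad\rho_{j+1}=x-a-\frac q{\rho_j},\qquad c_d=1-\rho_d=s-x+\frac q{\rho_{d-1}}.
\end{equation}
Differentiating the recurrence shows that $\rho_j'\geq1$ on $(\lambda_{j-1},\infty)$.

\begin{lemma}\label{lem:left}
For $\sqrt q\leq\gamma\leq r-1$, put $\sigma_\gamma=\gamma+q/\gamma-a$. If $x\leq-\sigma_\gamma$, then $-\rho_j(x)\geq\gamma$ for all $j\geq1$. If $\gamma>\sqrt q$, then $-\rho_j(-\sigma_\gamma)\to\gamma$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Put $\zeta_j=-\rho_j(x)$. Then $\zeta_1\geq\gamma+q/\gamma-s\geq\gamma$. If $\zeta_j\geq\gamma$, then $\zeta_{j+1}\geq\gamma+q/\gamma-q/\zeta_j\geq\gamma$. For $x=-\sigma_\gamma$, we also have $\zeta_{j+1}-\gamma=q(\zeta_j-\gamma)/(\gamma\zeta_j)\leq q\gamma^{-2}(\zeta_j-\gamma)$.
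\end{proof}

Taking $\gamma=\sqrt q$, we see that $(-1)^jG_j(x)>0$ for $x\leq a-2\sqrt q$. The next lemma is the inequality behind Theorem~\ref{thm:old}, with no term discarded.

\begin{lemma}[cf.\ \cite{CKMNO}]\label{lem:old}
Let $\lambda_{d-1}<\theta\leq\lambda_d$, $c=c_d(\theta)$, $g=F_d+cG_{d-1}$ and $f=g^2/(x-\theta)$. Then
\[
n\leq M(d,c)\sum_{i=1}^n\frac{f(\tau_i)}{f(k)}.
\]
\end{lemma}
\begin{proof}
We have $g=G_d-\rho_d(\theta)G_{d-1}$, so $p=g/(x-\theta)$ is positive by \eqref{eq:CD}. Apply Lemma~\ref{lem:trace} with $\kappa=c$, and note that $g(k)=cM(d,c)$.
\end{proof}

\section{An inequality for the negative eigenvalues}\label{3}

In this section, we obtain a constraint on the spectrum that the LP bound does not see. The proof uses the entrywise square of a positive semidefinite matrix, as do the Krein conditions and the arguments in \cite{B21,I22,BRST}. The idea of applying this operation to the negative eigenspaces appears in the work of Buhai, Hua, Steurer and V\'ari-Kakas \cite[Theorem 4.1]{BHSV}, who bounded the number of very negative eigenvalues of a one-sided expander. Zhang \cite{Z25} uses related inequalities. We need the following weighted form, which has a sharp constant.

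\begin{theorem}\label{thm:krein}
Let $\B$ be a symmetric $n\times n$ matrix with non-negative entries and constant row sum $b>0$. Let $\mu_2,\dots,\mu_n$ be its eigenvalues on the orthogonal complement of the all-ones vector. If $0\leq\beta\leq b$ and $\mu_i\leq\beta$ for all $i\geq2$, then
\[
\sum_{i=2}^n\max\{\mu_i^2-b\beta,\,0\}\leq b(b-\beta).
\]
\end{theorem}
\begin{proof}
Put $t=\sqrt{b\beta}$. Since $t\geq\beta$, only the indices with $\mu_i<-t$ contribute, and the sums over $i$ below run over these. Take orthonormal eigenvectors $v_i$ for these eigenvalues, and set
\[
w_i=\sqrt{\mu_i^2-t^2},\qquad \LL=\sum_iw_i\,v_i\,{}^tv_i,\qquad S=\sum_iw_i^2=\sum_{x,z}\LL_{xz}^2.
\]
The matrix $\beta\I-\B+\frac{b-\beta}n\J$ is positive semidefinite, where $\J$ is the all-ones matrix. By the Schur product theorem, so is the entrywise square of $\LL$. The trace of their product is non-negative, that is,
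\begin{equation}\label{eq:schur}
\sum_x\Bigl(\sum_z\B_{xz}\LL_{xz}^2-\beta\LL_{xx}^2\Bigr)\leq\frac{b-\beta}n\,S.
\end{equation}
For each $x$, two applications of the Cauchy--Schwarz inequality give
\begin{align*}
b\sum_z\B_{xz}\LL_{xz}^2-t^2\LL_{xx}^2&\geq(\B\LL)_{xx}^2-t^2\LL_{xx}^2\\
&=\Bigl(\sum_iw_i(|\mu_i|-t)v_i(x)^2\Bigr)\Bigl(\sum_iw_i(|\mu_i|+t)v_i(x)^2\Bigr)\\
&\geq\Bigl(\sum_iw_i^2v_i(x)^2\Bigr)^2.
\end{align*}
The numbers $\sum_iw_i^2v_i(x)^2$ add up to $S$, so their squares add up to at least $S^2/n$. By \eqref{eq:schur}, $S^2\leq b(b-\beta)S$.
\end{proof}

\begin{corollary}\label{cor:krein}
If $0\leq\theta\leq k$ and $\tau_2\leq\theta$, then
\[
\sum_{\tau_i<-\sqrt{k\theta}}(\tau_i^2-k\theta)\leq k(k-\theta).
\]
\end{corollary}

\begin{remark}
Equality holds for bipartite graphs, because of the eigenvalue $-k$. It also holds for generalized quadrangles of order $(\ell,\ell^2)$ with $\theta=\ell-1$. For these, $k=\ell^3+\ell$ and the eigenvalue $-\ell^2-1$ has multiplicity $\ell^3-\ell^2+\ell$.
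\end{remark}

\section{An improved bound on the order for given second eigenvalue}\label{4}

Corollary~\ref{cor:krein} allows us to use polynomials that take positive values to the left of $-\sqrt{k\theta}$. We construct such a polynomial of even degree. It is modelled on those of Levenshtein \cite{L92} and on their versions for codes with inner products in a prescribed interval \cite{BDHSS}.

In this section, $d=m+1\geq2$ and $\lambda_m<\theta\leq\lambda_{m+1}$. We call a real number $\sigma$ {\it admissible} if
\begin{enumerate}
\item $\sigma\geq\theta-2a$,
\item every zero of $G_m$ is greater than $-\sigma$, and
\item $|G_m(-\sigma)|\geq G_m(\theta)$.
\end{enumerate}
Put $\eta_j=\rho_j(\theta)$ and $\zeta_j=-\rho_j(-\sigma)$ for $1\leq j\leq m$. The numbers $\eta_j$ are positive.

\begin{lemma}\label{lem:adm}
Every $\sigma\geq\theta+2$ is admissible. If $\sigma$ is admissible, then
\begin{equation}\label{eq:dom}
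\left|\frac{G_i(-\sigma)}{G_m(-\sigma)}\right|\leq\frac{G_i(\theta)}{G_m(\theta)}\qquad(0\leq i\leq m-1).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rho},
\[
\zeta_{j+1}-\eta_{j+1}=(\sigma-\theta+2a)+q\Bigl(\frac1{\eta_j}-\frac1{\zeta_j}\Bigr).
\]
So under (1), $\zeta_j\geq\eta_j$ implies $\zeta_{j+1}\geq\eta_{j+1}$. If $\sigma\geq\theta+2$, then $\zeta_1\geq\eta_1$. Hence $\zeta_j\geq\eta_j>0$ for all $j\leq m$, which gives (2) and (3).

Now let $\sigma$ be admissible. The ratios $\zeta_j/\eta_j$ are positive by (2). Those less than $1$ precede all the others, and the product of all of them is at least $1$ by (3). Therefore $\prod_{j=i+1}^m\zeta_j/\eta_j\geq1$ for each $i$, which is \eqref{eq:dom}.
\end{proof}

For admissible $\sigma$, write $\eta=\eta_m$ and $\zeta=\zeta_m$, and define
\begin{equation}\label{eq:Phi}
\omega=\frac{(\sigma+\theta)\zeta}{\eta+\zeta},\qquad \Phi=(x-\theta+\omega)G_m-\omega\eta\,G_{m-1}.
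\end{equation}
Substitution shows that $\Phi(\theta)=\Phi(-\sigma)=0$. Thus $\Phi=(x-\theta)(x+\sigma)p$ for a monic polynomial $p$ of degree $m-1$.

\begin{proposition}\label{prop:poly}
Let $\sigma$ be admissible, and suppose that $c=c_d(\theta)$ is at least $c_0=c_d(-\sigma)$. Put
\[
c^*=c+\frac{k-\theta}{\sigma+\theta}(c-c_0),\qquad f=\Phi p=(x-\theta)(x+\sigma)p^2.
\]
Then $p$ is a non-negative combination of $G_0,\dots,G_{m-1}$, its zeros lie in $(-\sigma,\theta)$, and $\Phi$ is positive. Moreover,
\begin{equation}\label{eq:new}
n\leq M(d,c^*)\sum_{i=1}^n\frac{f(\tau_i)}{f(k)}.
\end{equation}
\end{proposition}
\begin{proof}
At the zeros of $G_m$, the values $\Phi=-\omega\eta G_{m-1}$ alternate in sign. Hence $\Phi$ has a zero between any two consecutive zeros of $G_m$. These $m-1$ zeros lie in $(-\sigma,\theta)$, so they are the zeros of $p$.

Let $t\in\{\theta,-\sigma\}$. From $\Phi(t)=0$, we get $t-\theta+\omega=\omega\eta G_{m-1}(t)/G_m(t)$. By \eqref{eq:CD},
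\[
\frac{\Phi(x)}{x-t}=G_m(x)+\omega\eta\sum_{i=0}^{m-1}q^{m-1-i}\frac{G_i(t)}{G_m(t)}G_i(x).
\]
Subtracting the two instances of this identity gives
\[
p=\frac{\omega\eta}{\sigma+\theta}\sum_{i=0}^{m-1}q^{m-1-i}\left(\frac{G_i(\theta)}{G_m(\theta)}-\frac{G_i(-\sigma)}{G_m(-\sigma)}\right)G_i.
\]
The coefficients are non-negative by \eqref{eq:dom}.

Next, \eqref{eq:rec} yields
\[
\Phi=F_{m+1}+(s-\theta+\omega)F_m+\kappa G_{m-1},\qquad\kappa=k-\theta+\omega-\omega\eta.
\]
The case $i=m-1$ of \eqref{eq:dom} says that $\zeta\geq\eta$. Thus $\omega\geq(\sigma+\theta)/2$, and $s-\theta+\omega\geq1$ by (1). By \eqref{eq:rho},
\begin{equation}\label{eq:c0}
c=s-\theta+\frac q\eta,\qquad c_0=s+\sigma-\frac q\zeta.
\end{equation}
It follows that
\[
\frac q{\omega\eta}=\frac{q/\eta+q/\zeta}{\sigma+\theta}=1+\frac{c-c_0}{\sigma+\theta},\qquad
\frac{q\kappa}{\omega\eta}=(k-\theta)\frac q{\omega\eta}+\frac q\eta-q=c^*.
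\]
As $c^*\geq c\geq1$, we conclude that $\kappa>0$ and that $\Phi$ is positive. Finally,
\[
\Phi(k)=kq^{m-1}(k-\theta+\omega)+\kappa G_{m-1}(k)=\kappa G_m(k)+kq^{m-1}\omega\eta=\kappa M(d,c^*).
\]
Lemma~\ref{lem:trace}, applied to $\Phi$ and $p$, gives \eqref{eq:new}.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $\lambda_{d-1}<\theta\leq\lambda_d$ and $\theta\geq0$. Put
\[
\sigma=\max\{\sqrt{k\theta},\,\theta+2\},\qquad c=c_d(\theta),\qquad c_0=c_d(-\sigma).
\]
Then $c_0<\sigma+s$. If $c\geq c_0$, then
\[
h(r,u,\theta)\leq(1+\varepsilon)\left(1+\sum_{j=0}^{d-2}kq^j+\frac{kq^{d-1}}{c^*}\right),
\]
where
\[
c^*=c+\frac{k-\theta}{\sigma+\theta}(c-c_0),\qquad\varepsilon=\min\left\{1,\ \Bigl(\frac{r+\theta}{k-\theta}\Bigr)^{2d-4}\right\}.
\]
\end{theorem}
\begin{proof}
The number $\sigma$ is admissible by Lemma~\ref{lem:adm}, and $c_0<\sigma+s$ by \eqref{eq:c0}. Let $f$ be as in Proposition~\ref{prop:poly}, and let $H$ satisfy $\tau_2\leq\theta$. Since $f\leq0$ on $[-\sigma,\theta]$, it suffices by \eqref{eq:new} to prove
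\[
\sum_{\tau_i<-\sigma}f(\tau_i)\leq\varepsilon f(k).
\]
The sum is empty unless $\sigma<r$, so we assume this.

Let $-r\leq\tau<-\sigma$. The zeros of $p$ exceed $-\sigma$, and $\theta\leq\sqrt{k\theta}\leq\sigma$. Hence
\[
f(\tau)=(|\tau|+\theta)(|\tau|-\sigma)p(\tau)^2\leq(\tau^2-k\theta)\,p(-r)^2.
\]
By Corollary~\ref{cor:krein},
\[
\sum_{\tau_i<-\sigma}f(\tau_i)\leq k(k-\theta)p(-r)^2\leq\frac{p(-r)^2}{p(k)^2}\,f(k).
\]
We have $|p(-r)|\leq p(k)$, because $p$ is a non-negative combination of the $G_i$ and $|G_i(-r)|=(r-1)^i\leq q^i\leq G_i(k)$. Also, each of the $d-2$ zeros $\xi$ of $p$ satisfies
\[
0<\frac{r+\xi}{k-\xi}<\frac{r+\theta}{k-\theta}.
\]
Therefore $p(-r)^2\leq\varepsilon p(k)^2$.
\end{proof}

\begin{corollary}\label{cor:simple}
In the notation of Theorem~\ref{thm:main}, if $c>\sigma+s$, then
\[
h(r,u,\theta)\leq(1+\varepsilon)\,\frac{c+\theta-s}{c-\sigma-s}\,N(d).
\]
\end{corollary}
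\begin{proof}
Both $c$ and $c-c_0$ exceed $c'=c-\sigma-s$. Thus $c^*\geq c'(k+\sigma)/(\sigma+\theta)\geq c'q/(\sigma+\theta)$. Since $kq^{d-2}\leq N(d)$, we get $M(d,c^*)\leq N(d)\bigl(1+(\sigma+\theta)/c'\bigr)$.
\end{proof}

\begin{remark}\label{rem:example}
Because of the factor $1+\varepsilon$, one should take the smaller of the bounds in Theorems~\ref{thm:old} and~\ref{thm:main}. For instance, let $(r,u,\theta)=(1156,3,50)$. Then $d=3$, $\sigma=340$, $c\approx575.3$, $c_0\approx335.1$, $c^*\approx1968.8$ and $\varepsilon\approx0.284$. The bound drops from more than $2.67\cdot10^7$ to less than $1.5\cdot10^7$.
\end{remark}

\begin{remark}
If $\sigma=r$ is admissible and $c\geq r$, then $c_0=r$ and \eqref{eq:new} gives $h(r,u,\theta)\leq M(d,c^*)$ without Section~\ref{3}. This is an ordinary LP bound of the kind used in \cite{L21}. For $(r,u,\theta)=(6,2,2)$, we have $c=14$ and $c^*=18$, and we recover the value $136/3$ from \cite[Lemma 7.5]{CKMNO}.
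\end{remark}

\section{Comparison with the LP bound}\label{5}

The LP bound \cite[Theorem 4.4]{CKMNO} gives $h(r,u,\theta)\leq f(k)/f_0$ for every positive polynomial $f=\sum f_iF_i$ with $f_0>0$ and $f\leq0$ on $[-r,\theta]$. In this section, we show that Theorem~\ref{thm:old} is the best bound of this form when $c\leq r-1$, whatever the degree of $f$. This range contains the example in Remark~\ref{rem:example}, and it contains the parameters of Corollary~\ref{cor:alpha} and Theorem~\ref{thm:exact}(1) for large $k$.

\begin{proposition}\label{prop:LP}
Let $\lambda_{d-1}<\theta\leq\lambda_d$ and $c=c_d(\theta)\leq r-1$. Every polynomial $f$ as above satisfies $f(k)/f_0\geq M(d,c)$.
\end{proposition}
\begin{proof}
Let $\Q$ be the tridiagonal matrix indexed by $0,\dots,2d+1$ with zero diagonal and lower diagonal $(1,\dots,1,c,u)$, whose even rows sum to $r$ and whose odd rows sum to $u$. Its non-zero entries are all at least $1$, and its eigenvalues are real. Write the block of $\Q^2$ with even indices as $\T+r\I$. Then $\T$ is tridiagonal with lower diagonal $(1,\dots,1,c)$, upper diagonal $(k,q,\dots,q)$ and row sums $k$.

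By \cite[Lemma 6.1]{CKMNO}, the characteristic polynomial of $\T$ is $(x-k)(F_d+cG_{d-1})$. So its eigenvalues other than $k$ are at most $\theta$. They are at least $-r$, since $\Q^2$ has no negative eigenvalue. The matrix $\T$ is self-adjoint for the weights $1,k,kq,\dots,kq^{d-2},kq^{d-1}/c$, which add up to $M(d,c)$. Hence $f(\T)_{00}$ is a convex combination of the values of $f$ at the eigenvalues of $\T$, in which $f(k)$ has weight $1/M(d,c)$. Therefore $f(\T)_{00}\leq f(k)/M(d,c)$.

It remains to prove $F_j(\T)_{00}\geq0$ for all $j$, since then $f(\T)_{00}\geq f_0$. Give a walk $i_0,\dots,i_\ell$ in the path on $\{0,\dots,2d+1\}$ the non-negative weight
\[
\Q_{i_0i_1}\prod_{t=1}^{\ell-1}\bigl(\Q_{i_ti_{t+1}}-\delta_{i_{t-1}i_{t+1}}\bigr).
\]
Let $\W_\ell$ be the matrix of total weights of the walks of length $\ell$ with given ends, and put $\W_0=\I$. Let $\D$ be the diagonal matrix of row sums of $\Q$. Expanding the last factor of the weight gives
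\[
\W_1=\Q,\qquad\W_2=\Q^2-\D,\qquad\W_{\ell+1}=\W_\ell\Q-\W_{\ell-1}(\D-\I)\quad(\ell\geq2).
\]
We eliminate the terms with odd $\ell$ and restrict to even indices. This gives $\W_2=\T$, $\W_4=\W_2(\T-a\I)-k\I$, and $\W_{2j+2}=\W_{2j}(\T-a\I)-q\W_{2j-2}$ for $j\geq2$. Thus $F_j(\T)$ is a block of the non-negative matrix $\W_{2j}$.
\end{proof}

\section{Asymptotic values of $h(r,u,\theta)$ for large degree}\label{6}

In this section, $u$ is fixed and $r\to\infty$. Uniformly in $d$, the bound of Theorem~\ref{thm:old} is
\[
M(d,c)=(1+o(1))\Bigl(1+\frac kc\Bigr)N(d).
\]
We show that the factor $1+k/c$ can be replaced by a constant as long as it is $o(k^{1/4})$.

\begin{theorem}\label{thm:large}
Let $d\geq3$ and $\theta\in(\lambda_{d-1},\lambda_d]$ depend on $r$ in any way such that $c_d(\theta)/k^{3/4}\to\infty$. Then
\[
h(r,u,\theta)\leq\begin{cases}(2+o(1))N(d)&\text{if }u=2,\\(1+o(1))N(d)&\text{if }u\geq3.\end{cases}
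\]
\end{theorem}
\begin{proof}
Since $\lambda_2<\theta<a+2\sqrt q$, the number $\theta$ has order $\sqrt k$, and $\sigma$ has order $k^{3/4}$. Corollary~\ref{cor:simple} gives $h(r,u,\theta)\leq(1+\varepsilon+o(1))N(d)$, which settles the case $u=2$. For $u\geq3$, we have $\varepsilon\leq(1/2+o(1))^{2d-4}$, which settles the case $d\to\infty$. After passing to a subsequence, we may therefore assume that $u\geq3$ and that $d=m+1$ is constant.

Let $H$ have $\tau_2\leq\theta$ and order $n>N$, where $N=N(d)=(1+o(1))k^m$. We already know that $n=O(N)$. Put $\lambda=\lambda_m$ and $p=G_m/(x-\lambda)$. From $\rho_m(\lambda)=0$, $\rho_m'\geq1$ and \eqref{eq:rho}, we get
\[
\theta-\lambda\leq\rho_m(\theta)=\frac q{c_d(\theta)+\theta-s}=o(k^{1/4}).
\]
Apply Lemma~\ref{lem:old} with $(m,\lambda)$ in place of $(d,\theta)$. Since $M(m,1)=N<n$, it gives $\sum_{i\geq2}(\tau_i-\lambda)p(\tau_i)^2\geq0$. The zeros of $G_m$ are $O(\sqrt k)$, so $p^2=O(k^{m-1})$ on $[\lambda,\theta]$. Consequently,
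\[
\sum_{i\geq2}|\tau_i-\lambda|\,p(\tau_i)^2\leq2\sum_{\lambda<\tau_i\leq\theta}(\tau_i-\lambda)p(\tau_i)^2=o(nk^{m-3/4}).
\]

Let $\Lambda=\{i:\tau_i<-3\sqrt{k\theta}\}$. For $i\geq2$ outside $\Lambda$, we have $|\tau_i-\lambda|=O(k^{3/4})$. Hence
\[
X:=\sum_{i\geq2,\ i\notin\Lambda}G_m(\tau_i)^2=o(nk^m)=o(N^2).
\]
For $i\in\Lambda$, we have $G_m(\tau_i)^2=(1+o(1))\tau_i^{2m}$ and $|\tau_i|\leq r\leq k/2$. Corollary~\ref{cor:krein} gives $\sum_{i\in\Lambda}\tau_i^2\leq9k^2/8$. As $m\geq2$,
\[
Y:=\sum_{i\in\Lambda}\frac{G_m(\tau_i)^2}{\theta-\tau_i}\leq(1+o(1))\Bigl(\frac k2\Bigr)^{2m-3}\frac{9k^2}8\leq\Bigl(\frac9{16}+o(1)\Bigr)\frac{N^2}k.
\]

Write $n-N=\mu n$. The matrix $G_m(\A)$ has non-negative integer entries and row sums $N$. So for each vertex $z$, there is a $(0,1)$-vector $\chi_z$ with exactly $\mu n$ ones that is orthogonal to row $z$ of $G_m(\A)$. With an orthonormal eigenbasis $v_1,\dots,v_n$ of $\A$, this reads
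\begin{equation}\label{eq:zero}
\mu N=-\sum_{i\geq2}G_m(\tau_i)\,v_i(z)\,\langle v_i,\chi_z\rangle.
\end{equation}
Moreover, $\sum_i\langle v_i,\chi_z\rangle^2\leq n$ and
\[
\sum_{i\geq2}(\theta-\tau_i)\langle v_i,\chi_z\rangle^2=\theta\mu n-{}^t\chi_z\A\chi_z+(k-\theta)\mu^2n\leq(\theta+k\mu^2)n.
\]
Sum \eqref{eq:zero} over $z$, and apply the Cauchy--Schwarz inequality to the pairs $(z,i)$, separately for $i\notin\Lambda$ and $i\in\Lambda$. After dividing by $n$, we obtain
\[
\mu N\leq\sqrt X+\sqrt{Y(\theta+k\mu^2)}\leq o(N)+\Bigl(\frac34+o(1)\Bigr)\mu N.
\]
Thus $\mu=o(1)$, that is, $n=(1+o(1))N$.
\end{proof}

For fixed $d$, the hypothesis on $c$ translates into one on $\theta$.

\begin{lemma}\label{lem:y}
Fix $d\geq3$. Let $\theta=2\sqrt k\cos(\pi/d)+y$, where $y\to\infty$ and $y=o(\sqrt k)$. Then $\lambda_{d-1}<\theta<\lambda_d$ for large $r$, and
\[
c_d(\theta)=(1+o(1))\,\frac{2\sin^2(\pi/d)}d\cdot\frac ky.
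\]
\end{lemma}
\begin{proof}
Write $\theta=a+2\sqrt q\cos(\pi/d-\delta)$. Then $\delta=(1+o(1))y/(2\sqrt q\sin(\pi/d))$, so $\delta\to0$ and $\delta\sqrt q\to\infty$. By \eqref{eq:sin}, $G_j(\theta)>0$ for $j<d$ and $G_d(\theta)<0$. The same formula gives
\[
G_{d-2}(\theta)=(1+o(1))q^{(d-2)/2},\qquad G_{d-1}(\theta)=(1+o(1))\,q^{(d-1)/2}\frac{d\delta}{\sin(\pi/d)}.
\]
Now use $c_d(\theta)=s-\theta+q/\rho_{d-1}(\theta)$.
\end{proof}

\begin{corollary}\label{cor:alpha}
Fix $d\geq3$, and put $\alpha_d=2\sin^2(\pi/d)\big/\bigl(d\sqrt{2\cos(\pi/d)}\bigr)$. For fixed $\alpha\in(0,\alpha_d)$,
\[
h\bigl(r,u,\,2\sqrt k\cos(\pi/d)+\alpha k^{1/4}\bigr)\leq\Bigl(\frac2{1-\alpha/\alpha_d}+o(1)\Bigr)k^{d-1}.
\]
Hence, for fixed $K>2$, every $H$ with at least $Kk^{d-1}$ vertices satisfies
\[
\tau_2\geq2\sqrt k\cos(\pi/d)+\bigl(\alpha_d(1-2/K)-o(1)\bigr)k^{1/4}.
\]
\end{corollary}
\begin{proof}
Here $\sigma=(1+o(1))k^{3/4}\sqrt{2\cos(\pi/d)}$, so $\sigma/c\to\alpha/\alpha_d$ by Lemma~\ref{lem:y}. Apply Corollary~\ref{cor:simple}.
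\end{proof}

In the first statement, Theorem~\ref{thm:old} gives a bound of order $k^{d-3/4}$. In the second, for $n=Kk^{d-1}$, the bound of \cite[Theorem 8.2]{CKMNO} has $O(1)$ in place of the term of order $k^{1/4}$.

We next show that both constants in Theorem~\ref{thm:large} are attained. The constructions are known. The first is standard in the cage problem (see \cite{GH}), and the point graph of the second is a distance-regular cover of a complete graph due to Mathon (see \cite[Section 12.5]{BCN}).

\begin{theorem}\label{thm:exact}
Let $k\to\infty$ and $y=o(k^{1/4})$.
\begin{enumerate}
\item If $d\in\{3,4,6\}$ and $y\geq k^{1/30}$, then $v\bigl(k,\,2\sqrt k\cos(\pi/d)+y\bigr)=(2+o(1))k^{d-1}$.
\item If $k$ is a power of $2$ and $y\geq0$, then $h(k/2,\,3,\,\sqrt k+y)=(1+o(1))k^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the upper bounds, we may assume $y\to\infty$ by monotonicity. They then follow from Theorem~\ref{thm:large} and Lemma~\ref{lem:y}.

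(1) By \cite{BHP}, there is a prime $\ell$ with $k\leq\ell\leq k+O(k^{0.525})$. The incidence graph of a generalized $d$-gon of order $(\ell,\ell)$ is bipartite and $(\ell+1)$-regular. It has diameter $d$, girth $2d$ and second eigenvalue $2\sqrt\ell\cos(\pi/d)$ \cite[Section 6.5]{BCN}.

Fix an edge $zz'$. Choose $k$ neighbours of $z$ other than $z'$, and $k$ neighbours of $z'$ other than $z$. For a chosen neighbour $w$ of $z$, let $B_w$ consist of the $\ell^{d-2}$ vertices at distance $d-2$ from $w$ and $d-1$ from $z$. Define $B_{w'}$ in the same way for a chosen neighbour $w'$ of $z'$. These $2k$ sets are disjoint.

A vertex of $B_w$ is at distance $d$ from $z'$, and hence at distance $d-1$ from each $w'$. By the girth condition, it has exactly one neighbour in each $B_{w'}$. By parity, it has none in the sets on its own side. Thus the union of the sets induces a $k$-regular graph of order $2k\ell^{d-2}$. By interlacing, its second eigenvalue is at most $2\sqrt k\cos(\pi/d)+O(k^{1/40})$. This is less than $k$, so the graph is connected.

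(2) Take the non-zero vectors of $\mathbb F_k^2$ as vertices, and the triples $\{x,z,x+z\}$ with $\det(x,z)=1$ as edges. In characteristic $2$, any two members of such a triple have determinant $1$. So the hypergraph is $(k/2)$-regular, and two vertices lie in at most one edge. Independent vectors have one common neighbour, and distinct proportional vectors have none. Hence $\A^2=k\I+\J-\B$, where $\B$ is block diagonal with all-ones blocks. Since $\B$ is positive semidefinite, $\tau_2\leq\sqrt k$. The order is $k^2-1$.
\end{proof}

\begin{remark}\label{rem:hex}
For each prime power $\ell$, there is a generalized hexagon with $u=\ell+1$ and $r=\ell^3+1$. It has $k=\ell^4+\ell$, second eigenvalue $\theta=\ell^2+\ell-1$ and $(\ell+1)(\ell^8+\ell^4+1)$ points \cite[Section 6.5]{BCN}. Its point graph shows that
\[
v(k,\sqrt k+k^{1/4})\geq(1+o(1))k^{9/4}
\]
for these $k$. On the other hand, $\alpha_3=1/2$, so $v(k,\sqrt k+\alpha k^{1/4})=O(k^2)$ for each fixed $\alpha<1/2$. Thus the exponent $1/4$ is best possible for graphs with $d=3$.

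As a hypergraph, the hexagon has $c=r=(1+o(1))\sqrt{k\theta}$ and order $(1+o(1))\ell N(3)$. Therefore Corollary~\ref{cor:simple} becomes false if $\sqrt{k\theta}$ is replaced by $(1-\delta)\sqrt{k\theta}$ for any fixed $\delta>0$.
\end{remark}

\section{An improvement for fixed degree}\label{7}

In this section, $r$ and $u$ are fixed and $d\to\infty$. We assume $r-1>(u-1)^3$, which is equivalent to $1+q^{3/4}<r$. For $u=2$, it holds for all $r\geq3$. It is exactly the range of parameters that the Haemers--Roos inequality \cite{HR} excludes for thick generalized hexagons. We first apply Theorem~\ref{thm:krein} to long non-backtracking walks.

\begin{lemma}\label{lem:few}
Let $q^{3/4}<\gamma\leq r-1$. There is a constant $R=R(r,u,\gamma)$ such that every $H$ with $\tau_2\leq a+2\sqrt q$ has at most $R$ eigenvalues that are at most $-\sigma_\gamma$, counted with multiplicity.
\end{lemma}
\begin{proof}
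Put $b=G_j(k)=O(q^j)$ and $\beta=(2j+1)q^{j/2}$, and fix an odd $j$ so large that $\gamma^{2j}\geq2b\beta$. Then $\beta\leq b$, since $\gamma^j\leq q^j\leq b$. By \eqref{eq:bulk} and Lemma~\ref{lem:left}, $G_j(x)\leq\beta$ for all $x\leq a+2\sqrt q$. So Theorem~\ref{thm:krein} applies to $\B=G_j(\A)$. An eigenvalue $\tau\leq-\sigma_\gamma$ satisfies $|G_j(\tau)|\geq\gamma^j$, and hence contributes at least $b\beta$ to the sum there. Thus we may take $R=b/\beta$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Fix a real number $c$ with $1+q^{3/4}<c<r$. Let $\theta_d\in(\lambda_{d-1},\lambda_d]$ be defined by $c_d(\theta_d)=c$. Then there is $\delta>0$ such that
\[
h(r,u,\theta_d)\leq(1-\delta)M(d,c)
\]
for all sufficiently large $d$.
\end{theorem}
\begin{proof}
Choose $\gamma$ and $\gamma'$ with $q^{3/4}<\gamma<c-1<\gamma'<r-1$. Put $\sigma=\sigma_\gamma$ and $\sigma'=\sigma_{\gamma'}$, so that $\sigma<\sigma'<r$. Write $m=d-1$ and $\theta=\theta_d$. Below, $\delta_1$, $C_1$, $C_2$ and the implied constants are positive and independent of $d$. Note that $k-\theta\geq(\sqrt q-1)^2>0$, and that $G_m(k)$ and $M(d,c)$ both have order $q^m$.

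We have $\sigma+a>2\sqrt q>\theta-a$. By Lemma~\ref{lem:left}, the zeros of $G_m$ exceed $-\sigma$, and $|G_m(-\sigma)|\geq\gamma^m$. In view of \eqref{eq:bulk}, $\sigma$ is admissible for large $d$. Moreover, $c_0=1-\rho_d(-\sigma)\to1+\gamma<c$. Hence $c^*-c$ is bounded below by a positive constant, and $M(d,c^*)\leq(1-\delta_1)M(d,c)$ for large $d$.

Let $H$ satisfy $\tau_2\leq\theta$, and put
\[
Z=\sum_{\tau_i<-\sigma'}\frac{G_m(\tau_i)^2}{G_m(k)^2}.
\]
We derive one bound for small $Z$ and one for large $Z$.

First let $f=\Phi^2/((x-\theta)(x+\sigma))$ be as in Proposition~\ref{prop:poly}. The numbers $\omega\leq\sigma+\theta$ and $\eta\leq\theta+1$ are bounded, and $|\rho_m|\geq\gamma'$ on $[-r,-\sigma']$. By \eqref{eq:Phi}, $f=O(G_m^2)$ on this interval. Since $\Phi$ is positive and monic, $\Phi(k)\geq kq^m$, and so $f(k)=\Omega(G_m(k)^2)$. For $x\in[-\sigma',-\sigma]$, we have
\[
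f(x)\leq f(-\sigma')=O\bigl(G_m(-\sigma')^2\bigr)=o(f(k)),
\]
because the zeros of $p$ exceed $-\sigma$ and $|\rho_j(-\sigma')|\to\gamma'<q$. By Lemma~\ref{lem:few}, at most $R$ eigenvalues lie in $[-\sigma',-\sigma]$. Thus \eqref{eq:new} gives
\begin{equation}\label{eq:smallZ}
n\leq(1-\delta_1)\bigl(1+C_1Z+o(1)\bigr)M(d,c).
\end{equation}

Next consider $g=F_d+cG_m=(c-c_d(x))G_m$. For $x\leq-\sigma'$, Lemma~\ref{lem:left} gives $c_d(x)\geq1+\gamma'$, and hence $|g(x)|\geq(1+\gamma'-c)|G_m(x)|$. Also, $g(k)=cM(d,c)=O(G_m(k))$. All terms with $i\geq2$ in Lemma~\ref{lem:old} are non-positive. Keeping those with $\tau_i<-\sigma'$, we obtain
\begin{equation}\label{eq:largeZ}
n\leq(1-C_2Z)M(d,c).
\end{equation}
The theorem follows from \eqref{eq:smallZ} if $Z\leq\delta_1/(2C_1)$, and from \eqref{eq:largeZ} otherwise.
\end{proof}

\section{Concluding remarks}

We have added one linear constraint on the eigenvalue multiplicities (Corollary~\ref{cor:krein}) to the linear program of \cite{CKMNO}. For large degree and every $d\geq3$, this lowers the bound by a factor of up to order $k^{1/4}$, and it determines the maximum order asymptotically in the cases of Theorem~\ref{thm:exact}. It does not change the exponential rate $q^d$, and it gives nothing for small $c$.

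\begin{problem}
Find the infimum of the numbers $\alpha$ for which $v(k,\sqrt k+\alpha k^{1/4})/k^2$ is unbounded. By Remark~\ref{rem:hex}, it lies in $[1/2,1]$.
\end{problem}

\begin{problem}
Does $v(k,\sqrt{2k}+y)\leq(2+o(1))k^3$ hold for all $y=o(k^{1/3})$? The generalized octagons of order $(\ell,\ell^2)$ show that the exponent $1/3$ could not be increased.
\end{problem}

\begin{problem}
For fixed $r$, $u$ and $1\leq c\leq1+q^{3/4}$, can Theorem~\ref{thm:old} be improved by a constant factor as $d\to\infty$?
\end{problem}

\end{document}
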